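# A short proof that $(P_6,C_4)$-free graphs satisfy $\chi\le\frac32\omega$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaspers and Huang proved that every graph with no induced six-vertex path and no induced four-cycle satisfies $\chi\le\frac32\omega$. The known proofs rest on long classifications of such graphs. We give a short, self-contained proof that needs no classification. We take a longest hole with maximum degree sum and extend it to a 3-colourable set that meets every maximal clique twice. Apart from clique cutsets, the only obstacle is one seven-vertex graph, and it forces a vertex of small degree.

## 1. Introduction

Graphs are finite and simple. A graph *contains* $H$ if it has an induced subgraph isomorphic to $H$, and is *$H$-free* otherwise. We write $P_t$ and $C_t$ for the path and the cycle on $t$ vertices, and $\chi$ and $\omega$ for the chromatic number and the clique number. A *hole* is an induced cycle of length at least four. A *clique cutset* is a clique, possibly empty, whose deletion leaves a disconnected graph.

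**Theorem 1** (Gaspers and Huang [4]). *Every $(P_6,C_4)$-free graph $G$ satisfies $\chi(G)\le\frac32\omega(G)$.*

### Previous work

Gaspers and Huang deduce Theorem 1 from a structure theorem for $(P_6,C_4)$-free graphs without clique cutsets. They start from a theorem of Brandstädt and Hoàng [1] on dominating holes. They then analyse the graph around four subgraphs in turn: $C_5$, $C_6$ and two eight-vertex graphs. This takes about fifty numbered claims.

Karthick and Maffray [6] proved the best known bound, $\chi\le\lceil 5\omega/4\rceil$, which is tight. Their proof uses a finer classification and also relies on [1].

Two recent results are related. Huang, Zhou and Chang [5] proved $\chi\le\lceil 5\omega/4\rceil$ for $P_7$-free graphs with no even hole, a class that excludes $C_6$. Nguyen and Oum [7] proved a linear bound for $(P_t,C_4)$-free graphs for every $t$, with a much larger constant.

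### What is new

The contribution is a simpler proof of Theorem 1, through the following statement. Here $N[v]$ is the closed neighbourhood of $v$.

**Theorem 2.** *Let $G$ be a nonempty $(P_6,C_4)$-free graph with no clique cutset. Then at least one of the following holds.*

* *(a) Some vertex $v$ has $|N[v]|\le\frac32\omega(G)$.*
* *(b) Some set $R\subseteq V(G)$ induces a 3-colourable graph and contains at least two vertices of every maximal clique of $G$.*

The proof consists of one lemma, four short claims about a single hole, and an explicit choice of $R$. The only result we quote is Dirac's theorem [3] that a graph with no hole and no clique cutset is complete. We neither use nor reprove the structure theorems of [1, 4, 6] or the sharper bound of [6].

Several ingredients are standard. Sorting vertices by their neighbours on an extremally chosen hole is done in [4], and our Claim 4 plays the role of the result from [1]. Spending three colours to lower $\omega$ by two is used in [4] for blow-ups of 3-colourable graphs, and in general form by Char and Karthick [2].

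The two new steps are Lemma 3 and the use of a hole of maximum degree sum in Claim 3. They let us meet the maximal cliques without describing the rest of the graph.

**Proof of Theorem 1 from Theorem 2.** Use induction on $|V(G)|$, the empty graph being trivial, and put $\omega=\omega(G)$. If $G$ has a clique cutset, colour the two sides, each together with the cutset, and permute the colours so that they agree on the cutset. Otherwise apply Theorem 2.

In case (a), colour $G-v$ with $\lfloor 3\omega/2\rfloor$ colours. Since $v$ has fewer neighbours than this, some colour is free for $v$.

In case (b), we have $\omega(G-R)\le\omega-2$, so $\chi(G)\le\frac32(\omega-2)+3=\frac32\omega$. ∎

### Conventions

We write $x\sim y$ if $x$ and $y$ are adjacent. Two sets are *complete* to each other if all edges between them are present, and *anticomplete* if none is. For a vertex set $M$, let $N(M)$ be the set of vertices outside $M$ with a neighbour in $M$.

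When we say that a sequence of vertices is a $C_4$, a $P_6$ or a $C_6$, we mean that it induces that graph in the given order. We often use $C_4$-freeness in the following form.

> **(Q)** The common neighbours of two nonadjacent vertices form a clique.

## 2. Pyramids

In this paper, a *pyramid* is the seven-vertex graph formed by a triangle $b_1b_2b_3$ and three paths $o\,a_i\,b_i$ for $i=1,2,3$. Its *apex* is $o$ and its *legs* are the edges $a_ib_i$.

**Lemma 3.** *If a $(P_6,C_4,C_6)$-free graph $G$ contains a pyramid, then some vertex $v$ has $|N[v]|\le\frac32\omega(G)$.*

**Proof.** Split $N[a_i]$ into
$$A_i=N[a_i]\cap N[o]\qquad\text{and}\qquad B_i=N[a_i]\setminus N[o].$$

*Step 1: any $x\in B_1$ can replace $b_1$ in the pyramid.* By (Q), $x$ is adjacent to neither $a_2$ nor $a_3$. Since $x\,a_1\,o\,a_2\,b_2\,b_3$ is neither a $P_6$ nor a $C_6$, we have $x\sim b_2$. Symmetrically $x\sim b_3$, as required.

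Step 1 holds for every leg of every pyramid. Applying it to the second leg of the new pyramid shows that $x$ is adjacent to every vertex of $B_2$. Thus $B_1$ and $B_2$ are disjoint and complete to each other. Also $B_1\subseteq N(a_1)\cap N(b_2)$ is a clique by (Q). By symmetry, $B_1,B_2,B_3$ are disjoint and their union is a clique.

*Step 2: two of the sets $A_i$ are cliques.* Call a neighbour of $a_i$ *private* if it has no other neighbour in $\{a_1,a_2,a_3,b_1,b_2,b_3\}$. If distinct $a_i$ and $a_j$ had private neighbours $y$ and $y'$, then $y\,a_i\,b_i\,b_j\,a_j\,y'$ would be a $P_6$ or a $C_6$. So we may assume that $a_1$ and $a_2$ have no private neighbours.

Suppose that $y,z\in A_1$ are distinct and nonadjacent. Both lie outside the pyramid. By (Q) they are not both adjacent to $b_1$, so assume $y\not\sim b_1$. For $j=2,3$ we then have $y\not\sim b_j$, since otherwise $y\,a_1\,b_1\,b_j$ is a $C_4$. As $y$ is not private, it is adjacent to $a_2$ or $a_3$. It is adjacent to both: if, say, $y\sim a_2$ and $y\not\sim a_3$, then $a_1\,y\,a_2\,b_2\,b_3\,a_3$ is a $P_6$.

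Hence $y$ can replace $o$ as the apex. Step 1, applied to this new pyramid, gives $z\sim b_2$ and $z\not\sim a_2$. Then $o\,a_2\,b_2\,z$ is a $C_4$, a contradiction. So $A_1$ is a clique, and likewise so is $A_2$.

Therefore
$$|N[a_1]|+|N[a_2]|=|A_1|+|A_2|+|B_1\cup B_2|\le 3\omega(G),$$
and one of $a_1,a_2$ is the required vertex. ∎

## 3. Proof of Theorem 2

Assume that (a) fails. Then $G$ is not complete, so it has a hole by Dirac's theorem. Every hole has length 5 or 6.

**Choose a longest hole $C$ and, subject to this, maximise $\sum_{c\in C}\deg(c)$.**

Write $C=c_1\cdots c_\ell$. We identify $C$ with its vertex set, and rotate or reflect the labels when convenient. If $\ell=5$, then $G$ contains no $C_6$, and hence no pyramid by Lemma 3.

The *trace* of a vertex $x$ is $\tau(x)=N[x]\cap C$. An *arc* is a set of consecutive vertices of $C$. We call $x$

* *low* if $|\tau(x)|\le1$;
* *full* if $\tau(x)=C$;
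* a *clone of $c_i$* if $\tau(x)=\{c_{i-1},c_i,c_{i+1}\}$.

Each vertex of $C$ is a clone of itself. By (Q), a full vertex is adjacent to every other vertex whose trace contains two nonadjacent vertices.

### 3.1 Four claims

**Claim 1.** *A trace other than $\emptyset$ and $C$ is*

* *an arc of one, two or three vertices, if $\ell=5$;*
* *an arc of three or four vertices, or a pair of opposite vertices, if $\ell=6$.*

*The same holds for traces on any other hole of length $\ell$.*

**Proof.** We need only consider a vertex $x$ outside the hole that has a neighbour on it. Each maximal arc of non-neighbours of $x$ has at least two vertices, since $G$ is $C_4$-free. If $\ell=6$, each has at most three, since $G$ is $P_6$-free. This leaves only the listed traces. ∎

**Claim 2.** *If $\ell=5$, then adjacent vertices $x,y$ whose traces have size at most two have the same trace.*

**Proof.** Otherwise we may assume that $c_1\in\tau(x)\setminus\tau(y)$ and $\tau(x)\subseteq\{c_5,c_1\}$. Then $y\not\sim c_2$, since $x\,c_1\,c_2\,y$ is not a $C_4$. Next $y\sim c_3$, since $y\,x\,c_1\,c_2\,c_3\,c_4$ is neither a $P_6$ nor a $C_6$. Thus $\tau(y)\subseteq\{c_3,c_4\}$, and only the pairs $xc_5$ and $yc_4$ remain undecided.

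If both are edges, $x\,c_5\,c_4\,y$ is a $C_4$. If neither is, $x\,c_1\,c_5\,c_4\,c_3\,y$ is a $C_6$. If exactly one is, $C\cup\{x,y\}$ induces a pyramid with apex $c_3$ or $c_1$. All three are impossible. ∎

**Claim 3.** *Let $K$ be a maximal clique with no low vertex. If $K$ contains a clone $t$ of $c\in C$, then $c\in K$.*

**Proof.** Suppose not. Then $t\ne c$, and some $y\in K$ lies in $N[t]\setminus N[c]$. Replacing $c$ by $t$ gives another hole $C'$ of length $\ell$, so $\deg(t)\le\deg(c)$. Hence there is also a vertex $z\in N[c]\setminus N[t]$. Both $y$ and $z$ lie outside $C\cup\{t\}$, and $y\not\sim z$ since $y\,t\,c\,z$ is not a $C_4$.

Let $P=p_1\cdots p_{\ell-1}$ be the path $C-c$. Each of $y,z$ is adjacent to exactly one of $c,t$. Apply Claim 1 to both $C$ and $C'$: if $S$ is the neighbourhood on $P$ of $y$ or of $z$, then both $S$ and $S\cup\{c\}$ are permitted traces.

Suppose $\ell=6$. Then $S$ is $\{p_1,p_2,p_3\}$ or $\{p_3,p_4,p_5\}$. By (Q), $y$ and $z$ do not have the same set $S$, so we may assume that $y$ has the first and $z$ the second. Then $p_2\,y\,t\,c\,z\,p_4$ is a $P_6$, a contradiction.

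Suppose $\ell=5$. Then $S$ is an initial or final segment of $P$ with at most two vertices, possibly empty. Since $y$ is not low, we may assume that its neighbours on $P$ are $p_1,p_2$. Since $z\,c\,t\,y\,p_2\,p_3$ is neither a $P_6$ nor a $C_6$, we have $z\sim p_2$. So the neighbours of $z$ on $P$ are also $p_1,p_2$. This gives a pyramid with apex $p_2$ and legs $yt$, $zc$, $p_3p_4$, a contradiction. ∎

A *low component* is the vertex set of a component of the subgraph induced by the low vertices.

**Claim 4.** *Every low component $M$ is a clique, and is complete to $N(M)$ and to the full vertices. Moreover, $N(M)$ contains two nonadjacent vertices $u,v$, neither of which is full.*

**Proof.** By Claims 1 and 2, all vertices of $M$ have the same trace, which is empty if $\ell=6$. By the same claims, the trace of every vertex of $N(M)$ contains two nonadjacent vertices. So each full vertex is adjacent to all other vertices of $N(M)$. Since $N(M)$ separates $M$ from some vertex of $C$, it is not a clique. This gives $u$ and $v$.

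Let $s\in N(M)$ be a vertex that is not full. We can label $C$ so that $s\,c_2\,c_3\,c_4$ is an induced path and $M$ is anticomplete to $\{c_2,c_3,c_4\}$. For $\ell=6$ this follows from Claim 1. For $\ell=5$, the vertex $s$ is a clone, say of $c_1$. A neighbour $m\in M$ of $s$ has at most one neighbour on $C$, so by symmetry $m\not\sim c_2$. Also $m\not\sim c_3$ and $m\not\sim c_4$, since otherwise $m\,s\,c_2\,c_3$ or $m\,s\,c_5\,c_4$ is a $C_4$.

If $s$ were not complete to $M$, there would be adjacent $m,m'\in M$ with $s\sim m$ and $s\not\sim m'$. Then $m'\,m\,s\,c_2\,c_3\,c_4$ would be a $P_6$. So $s$ is complete to $M$.

In particular, $M$ and all full vertices lie in $N(u)\cap N(v)$, which is a clique by (Q). The claim follows. ∎

Let $Z$ consist of one vertex from each low component. Then $Z$ is a stable set. By Claim 4, a maximal clique that meets a low component contains all of it, and so meets $Z$.

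### 3.2 The case $\ell=5$

Put $R=C\cup Z$. Each vertex of $Z$ has at most one neighbour in $R$, so $G[R]$ is 3-colourable. Let $K$ be a maximal clique.

*Suppose $K$ meets a low component $M$.* The vertices $u,v$ of Claim 4 are clones, so their traces share a vertex $c\in C$. Since $u$ and $v$ are nonadjacent, $c$ is a common neighbour of them. By (Q), $c\in N(M)$, so every vertex of $M$ has trace $\{c\}$.

We check that every $s\in N(M)$ lies in $N[c]$. Otherwise $s$ is a clone whose trace avoids $c$, so $s$ is adjacent to a neighbour $c'$ of $c$ on $C$. Then $m\,c\,c'\,s$ is a $C_4$ for any $m\in M$. Thus $K\subseteq M\cup N(M)\subseteq N[c]$. By maximality $K$ contains $c$, as well as a vertex of $Z$.

*Suppose $K$ has no low vertex.* If some vertex of $K$ has a trace of size two, let $e$ be that trace. It is an edge of $C$ containing $K\cap C$. Otherwise let $e$ be any edge of $C$ containing $K\cap C$.

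By Claim 2, every trace of size two in $K$ equals $e$. By Claim 3, every clone in $K$ is a clone of an end of $e$. All other vertices of $K$ are full. So the trace of every vertex of $K$ contains $e$, and by maximality $K$ contains both ends of $e$.

Hence (b) holds when $\ell=5$.

### 3.3 The case $\ell=6$

For an edge $e=c_ic_{i+1}$ of $C$, put
$$X_e=\{x:\ c_{i-1},c_{i+2}\in\tau(x)\ \text{ and }\ c_i,c_{i+1}\notin\tau(x)\}.$$
Each $X_e$ is a clique by (Q). By Claim 1, the vertices in these sets are exactly those that are not low, not full and not clones. The non-neighbours on $C$ of such a vertex $x$ are the ends of the edges $e$ with $x\in X_e$.

The six edges of $C$ form two perfect matchings, and opposite edges lie in different matchings. We have:

> **(∗)** If $e$ and $f$ are distinct edges of the same matching, then $X_e$ and $X_f$ are disjoint and anticomplete.

Indeed, let $e=c_1c_2$, $f=c_3c_4$, $x\in X_e$ and $y\in X_f$. Then $x\sim c_3$ and $y\not\sim c_3$, so $x\neq y$. If $x\sim y$, then $x\,c_3\,c_2\,y$ is a $C_4$.

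Fix one of the two matchings and call it $F$. For each $e\in F$ with $X_e\ne\emptyset$, choose any $r_e\in X_e$. Put
$$R=C\cup Z\cup\{r_e: e\in F,\ X_e\neq\emptyset\}.$$
The graph $G[C\cup Z]$ is bipartite, and the vertices $r_e$ form a stable set by (∗). So $G[R]$ is 3-colourable. Let $K$ be a maximal clique.

*Suppose $K$ meets a low component $M$.* Let $m\in M$. No clone lies in $N(M)$: if $s\in N(M)$ were a clone of $c_1$, then $m\,s\,c_2\,c_3\,c_4\,c_5$ would be a $P_6$. The vertices $u,v$ of Claim 4 have disjoint traces by (Q). By Claim 1, these traces are therefore two different opposite pairs.

Take any edge $e$ of $C$ and any $x\in X_e$. By symmetry we may assume that $e=c_5c_6$ and $\tau(u)=\{c_2,c_5\}$. Since $u\,c_5\,c_4\,x$ is not a $C_4$, the path $u\,c_5\,c_6\,c_1\,x$ is induced. Adding $m$ at its start or $c_3$ at its end cannot give a $P_6$, so $x\sim m$ and $x\not\sim c_3$. Thus $x\in N(M)$ and $\tau(x)=\{c_1,c_4\}$. In particular, $x\in X_f$ for some $f\in F$.

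Consequently $N(M)=Y\cup\bigcup_{f\in F}X_f$, where $Y$ is the set of full vertices. By (∗) and maximality, $K$ is one of the cliques $M\cup Y\cup X_f$ with $f\in F$ and $X_f\ne\emptyset$. So $K$ contains $r_f$, as well as a vertex of $Z$.

*Suppose $K$ has no low vertex.* By (∗), $K$ meets $X_e$ for at most two edges $e$. Some vertex of $C$ lies on neither of them, and so is adjacent to every vertex of $K$ that is not a clone. By maximality, $K$ therefore contains a clone. By Claim 3 it contains a vertex of $C$. If it contains two, we are done. Otherwise label $C$ so that $K\cap C=\{c_1\}$ and $c_5c_6\in F$.

By Claim 3, every clone in $K$ is a clone of $c_1$. Since $c_6,c_2\notin K$, there are $x,x'\in K$, possibly equal, with $x\not\sim c_6$ and $x'\not\sim c_2$. Neither is a clone and both are adjacent to $c_1$, so $x\in X_{c_5c_6}$ and $x'\in X_{c_2c_3}$. These are therefore the only two edges $e$ for which $K$ meets $X_e$. Hence every vertex of $K$ that is not a clone is adjacent to both $c_1$ and $c_4$.

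Let $r=r_{c_5c_6}$. By (Q), every vertex of $K$ that is not a clone lies in $N[r]$. Suppose that a clone $t\in K$ is not adjacent to $r$.

* If $r\not\sim c_2$, then $r\,c_4\,c_5\,c_6\,t\,c_2$ is a $P_6$.
* If $r\sim c_2$, then $r\ne x'$ and $r\,c_2\,t\,x'$ is a $C_4$.

Both are impossible, so $K\subseteq N[r]$. By maximality $K$ contains $r$, as well as $c_1$.

Hence (b) holds when $\ell=6$. This proves Theorem 2, and with it Theorem 1. ∎
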